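\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Cascades on Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the dichotomy of Dutkay and Jorgensen for the cascade algorithm on a Cantor set has an exact regularity threshold. Let $b$ be the filter of the Cantor set, $N$ its scale, $\nu$ its Perron--Frobenius measure, and
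\[
\gamma=\int\log_N|b|^2\,d\nu .
\]
Among the filters $\sum a_kz^k$ with $\sum|k|^\beta|a_k|^2<\infty$, the filter $b$ is the only one with convergent cascades if and only if $\beta>\gamma$. In that range, every filter either is cohomologous to a multiple of $b$ or has cascades which tend weakly to zero.

We also give a necessary and sufficient condition for convergence which applies to every measurable filter, with no further hypothesis. The results hold for every scale and every set of digits on the line. For the middle-third Cantor set, $\gamma\approx0.2425$.
\end{abstract}

\tableofcontents

\section{Introduction}

We take up three linked questions about the fractal Hilbert spaces of Dutkay and Jorgensen \cite{DJ06}: (1) what the cascade approximations do when they fail to converge; (2) how much regularity of a filter is needed to exclude convergence; and (3) which measurable filters have convergent cascades.

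In $L^2(\mathbb R)$, the cascade algorithm converges for a large family of polynomial filters \cite{Dau92}. To describe the fractal case, fix $N\ge3$ and a set $\mathcal S\subset\{0,\dots,N-1\}$ of $p$ digits, $2\le p<N$. Put
\[
\mathbf C=\Big\{\sum_{j\ge1}d_jN^{-j}\;\Big|\;d_j\in\mathcal S\Big\},\qquad
\mathcal R=\bigcup_{n,k\in\mathbb Z}N^{-n}(\mathbf C+k),\qquad s=\log_Np .
\]
Let $H=L^2(\mathcal R,\mathcal H^s)$, with the Hausdorff measure normalized so that $\varphi=\chi_{\mathbf C}$ has norm $1$. A function $m(z)=\sum a_kz^k$ in $L^\infty(\T)$ is called a \emph{mask}. Its \emph{cascade operator} is
\[
(Mf)(x)=\sqrt p\,\sum_ka_kf(Nx-k).
\]
A mask is a \emph{filter} if $\frac1N\sum_{w^N=z}|m(w)|^2=1$ a.e. The filter
\[
b(z)=\frac1{\sqrt p}\sum_{d\in\mathcal S}z^d
\]
gives $M\varphi=\varphi$. We say that the \emph{cascades of $m$ converge} if $M^n\varphi$ converges in the norm of $H$.

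The Dichotomy Theorem \cite[Theorem 6.2]{DJ06} concerns $N=3$, $\mathcal S=\{0,2\}$. It assumes that the Riesz products formed from $|m|^2$ have a limit measure, and it makes a further convergence assumption on a matrix function attached to $m$. It asserts that the cascades converge exactly when $m=b$ on a set which carries the limit measure. For continuous filters this is used to deduce $m=b$. The introduction of \cite{DJ06} also describes non-convergent cascades as typically orthogonal, and this is verified there for $m=z^3b$.

Our answers involve the Perron--Frobenius measure $\nu$ of $b$ and the number
\begin{equation}\label{gamma}
\gamma=\int_\T\log_N|b|^2\,d\nu,\qquad 0<\gamma<s .
\end{equation}
Let $\B$ consist of the bounded functions $f$ such that
\[
\int_\T|f(e^{2\pi it}z)-f(z)|^q\,d\mu(z)=O(|t|^\beta)\qquad\text{for some }q<\infty\text{ and some }\beta>\gamma,
\]
where $\mu$ is Haar measure. This class contains the H\"older functions, the functions of bounded variation, and the bounded functions in the Sobolev spaces $H^\alpha$, $\alpha>\gamma/2$. Since $\gamma<1$, its members need not be continuous.

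As for (1), we prove in Theorem \ref{dichotomy} that a filter $m\in\B$ either has the form $\lambda b(z)u(z^N)/u(z)$ with $|\lambda|=|u|=1$, or has $M^n\varphi\to0$ weakly. In the second case, if $m$ is H\"older, the cascades are asymptotically orthogonal at an exponential rate. Norm convergence occurs only for $m=b$. Theorem \ref{rigid} extends this last conclusion to masks which are not filters, to all masks which are continuous a.e., and to other starting functions.

As for (2), the exponent $\gamma$ is exact, and the endpoint is settled. By Corollary \ref{threshold}, $b$ is the only filter with convergent cascades in the Sobolev space of order $\alpha$ and exponent $q$ if and only if $\alpha q>\gamma$.

As for (3), Theorem \ref{criterion} characterizes convergence for all filters in $L^\infty(\T)$, by a series along the paths of the random walk of the filter. A condition of this kind is needed. Example \ref{correction} shows that the condition of \cite[Theorem 6.2]{DJ06} is not sufficient for discontinuous filters, even under the hypotheses made there.

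We use the realization of $H$ on a path space. It is due to Dutkay \cite{Dut06}, and it builds on the random walks of Conze and Raugi \cite{CR90}. With it, Dutkay and Silvestrov \cite{DS} proved that the wavelet representation on $H$ is reducible; its decomposition is found in \cite{DJS}. The closest later work on cascades that we know is by Dutkay, Larson and Silvestrov \cite{DLS}. They keep $m=b$ for the middle-third set, and show that compactly supported starting functions produce no new solution of the scaling equation.

Several of our tools have precedents. Estimates for transfer operators on fractional Sobolev spaces are well known; see for example \cite{Tho}. Here they are combined with a trace on the singular measure $\nu$. The use of fluctuations of ergodic sums to compare an invariant measure with a Hausdorff measure follows Przytycki, Urba\'nski and Zdunik \cite{PUZ}. When $m/b\ge0$, Theorem \ref{criterion} is a case of the extension of Kakutani's theorem by Kabanov, Liptser and Shiryaev \cite{KLS}; the additional work lies in the phase. For $L^2(\mathbb R)$, a probabilistic description of scaling functions was given by Dobri\'c, Gundy and Hitczenko \cite{DGH}.

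\section{Random Walks and the Ruelle Operator}

Write $r(z)=z^N$, $W=|b|^2$, and $f^{(n)}=f\cdot(f\circ r)\cdots(f\circ r^{n-1})$. The norms $\|\cdot\|_q$ and the words ``a.e.'' refer to $\mu$ unless another measure is named. For a mask $m$, set
\[
Lf(z)=\frac1N\sum_{w^N=z}f(w),\qquad R_mf=L(|m|^2f),\qquad Qf=L(\bar bmf),
\]
and let $R=R_b$. We have $\int Lf\,d\mu=\int f\,d\mu$ and $L(f\cdot g\circ r)=gLf$, so that $R^nf=L^n(W^{(n)}f)$. If $m$ is a filter, Schwarz's inequality gives
\begin{equation}\label{schwarz}
|Qf|^2\le R|f|^2,\qquad |Qf|^2\le R_m|f|^2 .
\end{equation}
Put $\Delta_tf(z)=f(e^{2\pi it}z)-f(z)$. Since $\Delta_tL=L\Delta_{t/N}$,
\begin{equation}\label{leibniz}
\Delta_tQf=Q\Delta_{t/N}f+L\big(\Delta_{t/N}(\bar bm)\cdot f(e^{2\pi it/N}\,\cdot)\big).
\end{equation}

We recall the following from \cite[Sections 2 and 3]{DJ06}. The operators $Tf(x)=f(x-1)$ and $Uf(x)=p^{-1/2}f(x/N)$ are unitary on $H$. They satisfy $UTU^{-1}=T^N$ and $U\varphi=b(T)\varphi$. The vectors $T^k\varphi$ are orthonormal, and the spaces $V_n=\{U^{-n}f(T)\varphi\mid f\in L^2(\T)\}$ increase and have dense union. The cascade operator is $M=U^{-1}m(T)$, so $M^n=U^{-n}m^{(n)}(T)$.

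For a filter $m$, let $\PP_m$ be the law of the following Markov chain $(z_n)_{n\ge0}$. The point $z_0$ has law $\mu$, and $z_{n+1}$ is the root $w$ of $w^N=z_n$ with probability $|m(w)|^2/N$. Then $z_n$ has law $|m^{(n)}|^2d\mu$, and it generates the $\sigma$-algebra $\F_n$ of $z_0,\dots,z_n$. We write $\PP$ and $\E$ for $\PP_b$ and $\E_b$.

\begin{proposition}[cf.\ \cite{Dut06}]\label{model}
The rule $U^{-n}f(T)\varphi\mapsto f(z_n)/b^{(n)}(z_n)$ defines a unitary map of $H$ onto $L^2(\PP)$. It takes $M^nf(T)\varphi$ to $X_nf(z_n)$, where
\[
X_n=\prod_{k=1}^n\frac{m(z_k)}{b(z_k)} .
\]
For bounded $f$,
\begin{equation}\label{condexp}
\E[X_{n+k}f(z_{n+k})\mid\F_n]=X_n\,(Q^kf)(z_n).
\end{equation}
If $m$ is a filter, then $\PP_m=|X_n|^2\,\PP$ on $\F_n$.
\end{proposition}

\begin{proof}
Since $z_n$ has density $|b^{(n)}|^2>0$ a.e., the rule maps $V_n$ isometrically onto $L^2(\F_n,\PP)$. These maps are consistent, because $U^{-n}f(T)\varphi=U^{-n-1}(b\cdot f\circ r)(T)\varphi$. Both unions are dense. The remaining statements follow from the transition probabilities and the formula for $M^n$.
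\end{proof}

From now on we identify $H$ with $L^2(\PP)$.

The \emph{arcs of generation $k$} are the images in $\T$ of the intervals $[jN^{-k},(j+1)N^{-k})$ under $t\mapsto e^{2\pi it}$. For such an arc $I$, let $\tau_I:\T\to I$ be the inverse of $r^k|_I$. We write $|I|=\mu(I)$ for any arc.

Suppose $m$ is a filter which is H\"older of order $a\in(0,1]$. By (\ref{schwarz}) and (\ref{leibniz}), the H\"older seminorm satisfies $|Q^nf|_a\le N^{-na}|f|_a+C\|f\|_\infty$. The theorem of Ionescu Tulcea and Marinescu \cite{ITM} therefore gives:
\begin{itemize}
\item[(QC)] On $C^a(\T)$, the operator $Q$ is the sum of a finite-rank part, carried by its eigenfunctions with eigenvalues of modulus $1$, and a complementary part of spectral radius less than $1$.
\end{itemize}
Taking $m=b$, the same holds for $R$.

\begin{lemma}\label{PF}
There is a probability measure $\nu$ with $\nu R=\nu$ such that $R^nf\to\int f\,d\nu$ uniformly for continuous $f$, and exponentially fast for H\"older $f$. It is invariant and ergodic for $r$, has no atoms, and has full support. If $\nu(Z)=0$, then $\nu(\tau_I^{-1}Z)=0$ for every arc $I$ of every generation. The function $\omega=L(W\log_NW)$ is H\"older, $\int\omega\,d\nu=\gamma$, and $0<\gamma<s$.
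\end{lemma}

\begin{proof}
The filter $b$ is Lipschitz, has finitely many zeros, and satisfies $W\le p<N$. So there is no cycle on which $W=N$. The existence of $\nu$ and the uniform convergence are then given by \cite[Theorem 7.4(ii)]{DJ06}; see also \cite{Kea72,CR90}. The rate follows from (QC).

The identity $\int f\cdot g\circ r^n\,d\nu=\int gR^nf\,d\nu$ shows that $\nu$ is invariant and mixing. Since $\nu(\{z\})=N^{-1}W(z)\nu(\{z^N\})\le(p/N)\nu(\{z^N\})$, there is no atom of largest mass, and hence no atom. For $I$ of generation $k$,
\[
\nu(Z\cap I)=N^{-k}\int(W^{(k)}\chi_Z)\circ\tau_I\,d\nu ,
\]
and $W^{(k)}\circ\tau_I$ has finitely many zeros. This gives the full support and the statement on null sets.

With $0\log0=0$, the function $v\log v$ is H\"older on $[0,p]$, so $\omega$ is H\"older. Invariance of $\nu$ under $R$, applied to $\log_N(p/W)\ge0$, gives $\int\omega\,d\nu=\gamma$. By Jensen's inequality $\omega\ge0$, and $\omega(1)>0$ because $W(1)=p\ne1$. Thus $\gamma>0$. Finally $\gamma<s$, since $W\le p$ and $W\not\equiv p$.
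\end{proof}

\begin{lemma}\label{moments}
For each $\eta>0$ there are $\varepsilon_0>0$ and $C$ such that
\[
c_n(\varepsilon):=\sup_\T L^n\big((W^{(n)})^{1+\varepsilon}\big)\le CN^{n(\varepsilon\gamma+|\varepsilon|\eta)},\qquad n\ge0,\ |\varepsilon|\le\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
The rule $L(f\cdot g\circ r)=gLf$ gives $c_{n+k}\le c_nc_k$, and also
\[
L^n(W^{(n)}\log_NW^{(n)})=\sum_{j=0}^{n-1}R^j\omega .
\]
Fix $n_0$ such that, for $n=n_0$, this function is everywhere within $n_0\eta/2$ of $n_0\gamma$. Uniformly for $0\le v\le p^{n_0}$ and $|\varepsilon|\le\frac12$, we have $v^{1+\varepsilon}=v+\varepsilon v\ln v+O(\varepsilon^2)$. So for small $|\varepsilon|$,
\[
c_{n_0}(\varepsilon)\le1+n_0(\ln N)(\varepsilon\gamma+|\varepsilon|\eta/2)+O(\varepsilon^2)\le N^{n_0(\varepsilon\gamma+|\varepsilon|\eta)} .
\]
Submultiplicativity completes the proof.
\end{proof}

\begin{corollary}\label{key}
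\textup{(a)} For each $\gamma'>\gamma$ and all sufficiently large $q$, there is $C$ such that, pointwise and for all $f$ and $n$,
\begin{equation}\label{Lq}
R^n|f|\le(R^n|f|^2)^{1/2}\le CN^{n\gamma'/q}(L^n|f|^q)^{1/q}.
\end{equation}
\textup{(b)} For each $\gamma''<\gamma$, the numbers $\PP\big(W^{(n)}(z_n)<N^{n\gamma''}\big)$ decay exponentially. So do the numbers $\mu(W^{(n)}\ge1)$.
\end{corollary}

\begin{proof}
(a) Define $\varepsilon>0$ by $q/2=(1+\varepsilon)/\varepsilon$. H\"older's inequality gives $R^n|f|^2\le c_n(\varepsilon)^{1/(1+\varepsilon)}(L^n|f|^q)^{2/q}$. Now apply Lemma \ref{moments} with $\eta=\gamma'-\gamma$.

(b) For small $\varepsilon>0$, the two quantities are at most $N^{n\gamma''\varepsilon}c_n(-\varepsilon)$ and $c_n(-\varepsilon)$. Take $\eta<\min(\gamma,\gamma-\gamma'')$.
\end{proof}

\section{Traces on the Perron--Frobenius Measure}

A mask is defined only up to $\mu$-null sets, whereas $\nu$ is singular. In this section we show that functions in $\B$ nevertheless have values $\nu$-a.e., and that a non-negative function cannot vanish $\nu$-a.e.\ unless it vanishes $\mu$-a.e.

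\begin{definition}
Set $[f]_{q,\beta}=\sup_{t\ne0}|t|^{-\beta/q}\|\Delta_tf\|_q$. Thus $\B$ is the set of $f\in L^\infty(\T)$ with $[f]_{q,\beta}<\infty$ for some $1\le q<\infty$ and $\beta>\gamma$.
\end{definition}

For bounded $f$, the seminorm stays finite when $q$ is increased or $\beta$ is decreased. Hence $\B$ is an algebra, and it is stable under $L$, conjugation, $f\mapsto|f|$ and $f\mapsto f\circ r$.

Given finitely many functions in $\B$, we may therefore choose $\gamma<\gamma'<\beta$ and $q\ge2$ such that (\ref{Lq}) holds and all the functions have $[f]:=[f]_{q,\beta}<\infty$. We always make such a choice, and we put
\[
\vartheta=N^{(\gamma'-\beta)/q}<1 .
\]
The constants $C$ in this section depend only on these parameters and on $b$.

Let $\Pi_jf$ be the step function obtained by averaging $f$ with respect to $\mu$ over the arcs of generation $j$.

\begin{lemma}\label{trace}
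For $f\in\B$, the functions $\Pi_jf$ converge $\nu$-a.e.\ and in $L^1(\nu)$. Let $\nu(f)$ be the $\nu$-integral of the limit. Then:
\begin{itemize}
\item[\textup{(a)}] $|\nu(f)-\int\Pi_jf\,d\nu|\le C\vartheta^j[f]$.
\item[\textup{(b)}] $R^nf\to\nu(f)$ in $L^q(\mu)$. In particular, $\nu$ is a positive linear functional on $\B$, and $\nu(Rf)=\nu(f)$.
\item[\textup{(c)}] If $f\ge0$ and $\nu(f)=0$, then $f=0$ $\mu$-a.e.
\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality,
\[
\|f-\Pi_jf\|_q^q\le N^j\int_{|t|\le N^{-j}}\|\Delta_tf\|_q^q\,dt\le2N^{-j\beta}[f]^q .
\]
So $d_j=\Pi_{j+1}f-\Pi_jf$ satisfies $\|d_j\|_q\le2N^{-j\beta/q}[f]$.

If a function $d$ is constant on each arc of generation $n$, then $L^n|d|^q$ equals $\|d\|_q^q$ at every point. By (\ref{Lq}),
\begin{equation}\label{step}
\int|d|\,d\nu\le\sup_\T R^n|d|\le CN^{n\gamma'/q}\|d\|_q .
\end{equation}
Thus $\int|d_j|\,d\nu\le C\vartheta^j[f]$. This proves the convergence and (a).

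(b) For $n>j$, write $f-\Pi_jf=\sum_{i=j}^{n-1}d_i+(f-\Pi_nf)$. By (\ref{step}), $R^n|d_i|\le\sup R^{i+1}|d_i|\le C\vartheta^i[f]$. By (\ref{Lq}), $\|R^n|f-\Pi_nf|\|_q\le C\vartheta^n[f]$. Hence
\[
\|R^n(f-\Pi_jf)\|_q\le C\vartheta^j[f]\qquad(n>j).
\]
For fixed $j$, $R^n\Pi_jf\to\int\Pi_jf\,d\nu$ uniformly. Indeed, $\nu$ has no atoms, so a real step function lies between two continuous functions with arbitrarily close $\nu$-integrals. Together with (a), this proves (b).

(c) Here $\Pi_jf\to0$ $\nu$-a.e. Let $I$ be an arc of generation $k$, and let $f_I$ be the $\mu$-average of $f$ on $I$. By Lemma \ref{PF}, also $(\Pi_jf)\circ\tau_I\to0$ $\nu$-a.e. Therefore
\[
f_I=-\sum_{j\ge k}d_j\circ\tau_I\qquad\nu\text{-a.e.}
\]
The function $d_j\circ\tau_I$ is constant on the arcs of generation $j+1-k$. So (\ref{step}) gives
\[
|f_I|\le C\sum_{j\ge k}N^{(j-k)\gamma'/q}\|d_j\circ\tau_I\|_q .
\]
Now $N^{-k}\sum_I\|d_j\circ\tau_I\|_q^q=\|d_j\|_q^q$. By Minkowski's inequality,
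\[
\|\Pi_kf\|_q\le C\sum_{j\ge k}N^{(j-k)\gamma'/q}\|d_j\|_q\le CN^{-k\beta/q}[f].
\]
Letting $k\to\infty$, we get $f=0$.
\end{proof}

\begin{corollary}\label{mixing}
If $Y\in L^1(\PP)$ and $f\in\B$, then $\E[Yf(z_n)]\to\E[Y]\,\nu(f)$.
\end{corollary}

\begin{proof}
We may assume that $Y$ is bounded and $\F_k$-measurable, since such $Y$ are dense. Then $\E[Yf(z_n)]=\E[Y\,(R^{n-k}f)(z_k)]$. As $z_k$ has a bounded density, Lemma \ref{trace}(b) applies.
\end{proof}

By Lemma \ref{trace}, $\|f\|_\nu=\nu(|f|^2)^{1/2}$ is an inner product norm on $\B$.

\begin{lemma}\label{compact}
For $c>0$, the set $\mathcal K_c=\{f\mid\|f\|_\infty\le c,\ [f]\le c\}$ is convex and compact in $L^q(\mu)$. On this set, $\|\cdot\|_q$ and $\|\cdot\|_\nu$ define the same topology.
\end{lemma}

\begin{proof}
The set is convex and closed, and it is compact by the Kolmogorov--Riesz theorem. Suppose $f_n\to f$ in $\mathcal K_c$, in the $L^q$ norm. Then $g_n=|f_n-f|^2$ tends to $0$ in $L^1(\mu)$, and $[g_n]\le8c^2$. By Lemma \ref{trace}(a), $\limsup\nu(g_n)\le Cc^2\vartheta^j$ for every $j$. So the identity map from $(\mathcal K_c,\|\cdot\|_q)$ to $(\mathcal K_c,\|\cdot\|_\nu)$ is continuous. By compactness it is a homeomorphism.
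\end{proof}

\section{The Dichotomy}

\begin{lemma}\label{bounded}
Let $m\in\B$ be a filter and let $f\in\B$. Then the orbit $\{Q^nf\mid n\ge0\}$ lies in some $\mathcal K_c$.
\end{lemma}

\begin{proof}
By (\ref{schwarz}), $\|Q^nf\|_\infty\le\|f\|_\infty$ and $|Q^kg|^2\le R^k|g|^2$. So (\ref{Lq}) gives $\|Q^kg\|_q\le CN^{k\gamma'/q}\|g\|_q$ for all $g$. Iterating (\ref{leibniz}), we obtain
\begin{align*}
\|\Delta_tQ^nf\|_q&\le CN^{n\gamma'/q}\|\Delta_{t/N^n}f\|_q+C\|f\|_\infty\sum_{k=0}^{n-1}N^{k\gamma'/q}\|\Delta_{t/N^{k+1}}(\bar bm)\|_q\\
&\le C|t|^{\beta/q}\Big(\vartheta^n[f]+\frac{\|f\|_\infty[\bar bm]}{1-\vartheta}\Big).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{eigen}
Let $m\in\B$ be a filter. Suppose $Qh=\lambda h$, where $|\lambda|=1$ and $0\ne h\in\B$. Then $|h|$ is constant, and $m=\lambda b\,(h\circ r)/h$.
\end{lemma}

\begin{proof}
The function $R|h|^2-|h|^2$ is in $\B$, it is non-negative by (\ref{schwarz}), and $\nu$ vanishes on it. By Lemma \ref{trace}(c) it is zero. Hence $|h|^2=R^n|h|^2\to\nu(|h|^2)$, and we may assume $|h|=1$. Then
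\[
L\big(|mh-\lambda b\,(h\circ r)|^2\big)=2-2\operatorname{Re}(\bar\lambda\bar h\,Qh)=0 .\qedhere
\]
\end{proof}

\begin{theorem}[Dichotomy]\label{dichotomy}
Let $m\in\B$ be a filter. Then exactly one of the following holds.
\begin{itemize}
\item[\textup{(i)}] There are $\lambda\in\T$ and $u\in\B$ with $|u|=1$, such that
\[
m(z)=\lambda\,b(z)\,\frac{u(z^N)}{u(z)} .
\]
In this case $\lambda^{-n}M^n\varphi\to\overline{\nu(u)}\,u(T)\varphi$ weakly, and $|\nu(u)|<1$ unless $u$ is constant.
\item[\textup{(ii)}] For every $f\in\B$, $M^nf(T)\varphi\to0$ weakly. In particular $M^n\varphi\to0$ weakly. In this case, if $m$ is H\"older, there are $C$ and $\kappa<1$ with
\[
|\langle M^n\varphi\mid M^{n+k}\varphi\rangle|\le C\kappa^k\qquad\text{for all }n,k\ge0 .
\]
\end{itemize}
The cascades of $m$ converge if and only if $m=b$.
\end{theorem}

\begin{proof}
Suppose $m$ has the form in (i). Then $X_n=\lambda^nu(z_0)\overline{u(z_n)}$, and the weak limit is given by Corollary \ref{mixing}. Also $1-|\nu(u)|^2=\|u-\nu(u)\|_\nu^2$, which vanishes only for constant $u$. Since $M^nu(T)\varphi=\lambda^nu(T)\varphi$, statement (ii) fails.

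Now suppose $m$ does not have this form, and let $f\in\B$. By (\ref{schwarz}) and Lemma \ref{trace}(b), $Q$ is a contraction for $\|\cdot\|_\nu$. It extends to the Hilbert space completion of $\B$. By Lemmas \ref{bounded} and \ref{compact}, the orbit of $f$ lies in a compact convex set $\mathcal K_c\subset\B$, which is stable under multiplication by unimodular scalars.

We use the Jacobs--de Leeuw--Glicksberg decomposition \cite[Chapter 16]{EFHN} in the following form. If a vector $f$ has a relatively compact orbit under a Hilbert space contraction $Q$, then either $Q^nf\to0$, or there is $\lambda\in\T$ such that the means $\frac1n\sum_{k<n}\lambda^{-k}Q^kf$ converge to a non-zero $h$ with $Qh=\lambda h$.

In the second case $h\in\mathcal K_c$, which is excluded by Lemma \ref{eigen}. So $\|Q^nf\|_\nu\to0$, and $\|Q^nf\|_q\to0$ by Lemma \ref{compact}. For fixed $k$, (\ref{condexp}) now gives
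\[
\big\|\E[X_nf(z_n)\mid\F_k]\big\|^2=\int|m^{(k)}|^2\,|Q^{n-k}f|^2\,d\mu\longrightarrow0 .
\]
The vectors $X_nf(z_n)$ have norm at most $\|f\|_\infty$, so they tend weakly to $0$.

If $m$ is H\"older of order $a$, then by Lemma \ref{eigen} the operator $Q$ has no eigenvalue of modulus $1$ on $C^a(\T)\subset\B$. By (QC), $\|Q^k1\|_\infty\le C\kappa^k$. By (\ref{condexp}), $\langle X_n\mid X_{n+k}\rangle=\E_m[(Q^k1)(z_n)]$. This proves (ii).

Finally, the $X_n$ are unit vectors. If they converge in norm, we must be in case (i) with $|\nu(u)|=1$. Then $u$ is constant, $X_n=\lambda^n$, and $\lambda=1$.
\end{proof}

The last conclusion does not depend on the filter condition, or on the choice of $\varphi$ as the starting function.

\begin{theorem}\label{rigid}
Let $m$ be a mask which either belongs to $\B$ or is continuous at almost every point. Let $\xi$ be a finite linear combination of the functions $\varphi(N^kx-l)$, $k,l\in\mathbb Z$. If $M^n\xi$ converges in $H$ to a non-zero limit, then $M\xi=\xi$. In particular, if $M^n\varphi$ has a non-zero limit, then $m=b$.
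\end{theorem}

\begin{proof}
By the scaling equation, $\xi=U^{-k}g(T)\varphi$ for some $k\ge0$ and some trigonometric polynomial $g$. Put
\[
F=(m\circ r^k)\,g-b\,(g\circ r),
\]
so that $M\xi-\xi=U^{-k-1}F(T)\varphi$. By Proposition \ref{model},
\[
\xi_n:=M^n\xi=\frac{m^{(n)}(z_n)\,g(z_{n+k})}{b^{(n+k)}(z_{n+k})} .
\]
With $w=z_{n+k+1}$, it follows that
\[
\xi_nF(w)=(\xi_{n+1}-\xi_n)\,b(w)\,g(w^N).
\]
If $\xi_n\to\xi_\infty\ne0$, then $\E\big[|\xi_\infty|\,|F(z_n)|\big]\to0$. By Corollary \ref{mixing} and Lemma \ref{trace}(c), every $\psi\in\B$ with $0\le\psi\le|F|$ vanishes.

If $m\in\B$, take $\psi=|F|$. In the other case, $F$ is continuous at almost every point. If $F$ were non-zero at such a point, then $|F|$ would dominate a non-zero Lipschitz function $\psi\ge0$. So $F=0$ a.e.\ in both cases. For $\xi=\varphi$ we have $F=m-b$.
\end{proof}

\section{The Critical Exponent}

We now show that $\gamma$ cannot be lowered, and that the inequality $\beta>\gamma$ has to be strict.

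\begin{lemma}\label{count}
For $c>0$, at most $8N^n/c$ arcs of generation $n$ meet the set $\{W^{(n)}\ge c\}$.
\end{lemma}

\begin{proof}
As a function of $t\in[0,1]$, where $z=e^{2\pi it}$, $W^{(n)}$ is a non-negative trigonometric polynomial of degree less than $N^n$ and with integral $1$. Summing over the arcs of generation $n$ and using Bernstein's inequality in $L^1$, we get
\[
\sum_I\sup_IW^{(n)}\le N^n\int_0^1W^{(n)}dt+\int_0^1\Big|\frac{d}{dt}W^{(n)}\Big|\,dt\le(1+2\pi)N^n .\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
There are open arcs $I_1,I_2,\dots$ with $\sum|I_j|^{1-\gamma}<1$ and $\nu(\bigcup I_j)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{PF}, $g=\sum_{j\ge0}R^j(\omega-\gamma)$ is a continuous function. Put
\[
D=\log_NW-\gamma+g-g\circ r .
\]
Then $D\in L^2(\nu)$, because $R(\log^2W)$ is bounded. Moreover $RD=\omega-\gamma+Rg-g=0$. So the functions $D\circ r^j$ form a stationary ergodic sequence of reverse martingale differences on $(\T,\nu)$. By the central limit theorem for such sequences \cite{Gor}, $n^{-1/2}\sum_{j<n}D\circ r^j$ converges in law to a centered normal variable with variance $\int D^2d\nu$. The variance is positive: $D$ is continuous near $1$, $D(1)=s-\gamma>0$, and $\nu$ has full support.

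The sum $\sum_{j<n}D\circ r^j$ differs from $\log_NW^{(n)}-n\gamma$ by at most $2\|g\|_\infty$. By Fatou's lemma, the set
\[
Z=\Big\{\limsup_{n\to\infty}\,n^{-1/2}\big(\log_NW^{(n)}-n\gamma\big)>0\Big\}
\]
has positive $\nu$-measure. It is invariant under $r$, up to the finitely many zeros of $W$. Hence $\nu(Z)=1$.

Each point of $Z$ satisfies $W^{(n)}\ge n^2N^{n\gamma}$ for infinitely many $n$. For each $n\ge n_0$, take the arcs of generation $n$ which meet $\{W^{(n)}\ge n^2N^{n\gamma}\}$, and replace them by the concentric open arcs of twice the length. These arcs cover $Z$. By Lemma \ref{count}, they satisfy $\sum|I|^{1-\gamma}\le16\sum_{n\ge n_0}n^{-2}$, which is less than $1$ for large $n_0$.
\end{proof}

If $G=\bigcup I_j$ is a union of arcs, then $|\Delta_t\chi_G|\le\sum_j|\Delta_t\chi_{I_j}|$. Therefore, for $0<\beta<1$,
\begin{equation}\label{perimeter}
\|\Delta_t\chi_G\|_1\le2\sum_j\min(|t|,|I_j|)\le2|t|^\beta\sum_j|I_j|^{1-\beta}.
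\end{equation}

\begin{theorem}\label{sharp}
\textup{(a)} There is a filter $m\ne b$ whose cascades converge, and such that
\[
\|\Delta_tm\|_1=O(|t|^\gamma),\qquad\int_0^1\|\Delta_tm\|_1\,\frac{dt}{t^{1+\gamma}}<\infty .
\]
\textup{(b)} For each $0<\beta<\gamma$, there is a filter $m$ with $\|\Delta_tm\|_1=O(|t|^\beta)$ and $|m|\ne|b|$ whose cascades converge. For this filter, both alternatives of Theorem \ref{dichotomy} fail.
\end{theorem}

\begin{proof}
(a) Let $G=\bigcup I_j$ be the open set of Lemma \ref{cover}; note that $0<\mu(G)<1$. Put $u=2\chi_G-1$ and $m=b\,u\,(u\circ r)$. Then $|m|=|b|$, so $m$ is a filter. Since $\mu$ is ergodic for $r$ and $u$ is not constant, $m\ne b$.

We have $\|\Delta_tm\|_1\le C(|t|+\|\Delta_t\chi_G\|_1+\|\Delta_{Nt}\chi_G\|_1)$. The two estimates now follow from (\ref{perimeter}) and the identity
\[
\int_0^\infty\min(t,|I|)\,\frac{dt}{t^{1+\gamma}}=\frac{|I|^{1-\gamma}}{\gamma(1-\gamma)} .
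\]
Finally $X_n=u(z_0)u(z_n)$, so $\|X_n-u(z_0)\|^2=4\PP(z_n\notin G)$. This tends to $0$, because the law of $z_n$ converges weakly to $\nu$, and $\T\setminus G$ is a closed $\nu$-null set. Thus $M^n\varphi\to u(T)\varphi$.

(b) Choose $\beta<\gamma''<\gamma$. Let $G$ be the union, over $n\ge n_0$, of the arcs of generation $n$ which meet $\{W^{(n)}\ge N^{n\gamma''}\}$. By Lemma \ref{count}, these arcs satisfy
\[
\sum|I|^{1-\beta}\le8\sum_{n\ge n_0}N^{-n(\gamma''-\beta)}<1
\]
for large $n_0$. So $B=\T\setminus G$ has positive Haar measure, and $\|\Delta_t\chi_B\|_1\le2|t|^\beta$. Let $\mathcal N$ be the number of $n\ge0$ with $z_n\in B$. By Corollary \ref{key}(b), $\PP(\mathcal N>k)\le\sum_{n\ge k}\PP(z_n\in B)$ decays exponentially. Fix $0<\varepsilon<1$ with $\E(1+\varepsilon)^{\mathcal N}<\infty$.

Put $\psi_0(z)=\operatorname{Re}z$ and $\psi=\frac12(\psi_0-(R\psi_0)\circ r)$. This is a non-zero real trigonometric polynomial with $|\psi|\le1$ and $R\psi=0$. Define
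\[
m=b\,\big(1+\varepsilon\,\psi\cdot\chi_B\circ r\big)^{1/2}.
\]
Then $L|m|^2=1+\varepsilon\chi_BR\psi=1$, $|m|\ne|b|$, and $\|\Delta_tm\|_1=O(|t|^\beta)$. The $k$-th factor of $X_n$ equals $1$ unless $z_{k-1}\in B$. So $X_n$ converges almost surely, and $|X_n|^2\le(1+\varepsilon)^{\mathcal N}$. By dominated convergence it converges in $L^2(\PP)$.
\end{proof}

For $0<\alpha<1$ and $1\le q<\infty$, the Sobolev--Slobodeckij space $B^\alpha_{q,q}(\T)$ consists of the $f\in L^q$ with $\int_0^1\|\Delta_tf\|_q^q\,t^{-1-\alpha q}dt<\infty$. For $q=2$ it is $H^\alpha(\T)$.

\begin{corollary}\label{threshold}
The filter $b$ is the only filter in $B^\alpha_{q,q}(\T)$ with convergent cascades if and only if $\alpha q>\gamma$. In particular, $b$ is the only filter with convergent cascades and $\sum|k|^\beta|a_k|^2<\infty$ if and only if $\beta>\gamma$.
\end{corollary}

\begin{proof}
Functions in $B^\alpha_{q,q}$ satisfy $\|\Delta_tf\|_q=O(|t|^\alpha)$, by the standard embedding $B^\alpha_{q,q}\subset B^\alpha_{q,\infty}$. If $\alpha q>\gamma$, Theorem \ref{dichotomy} therefore applies. If $\alpha q\le\gamma$, the filter of Theorem \ref{sharp}(a) is in $B^\alpha_{q,q}$, since $\|\Delta_tm\|_q^q\le C\|\Delta_tm\|_1$.
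\end{proof}

\begin{remark}
For the middle-third set, $\gamma$ is the mean of $\log_3(1+\cos t)$ against the Riesz product $\prod_{k\ge0}(1+\cos3^kt)$. Summing the Fourier series numerically gives $\gamma\approx0.2425$, so the critical space $H^{\gamma/2}$ has order about $0.121$. The number $1-\gamma$ is the Hausdorff dimension of the Riesz product; compare \cite{Pey}. Neither fact is used in the proofs.
\end{remark}

\begin{remark}
The threshold for norm convergence is thus known completely. The alternative (i)/(ii) itself holds above the threshold and fails below it. The example at the threshold is a coboundary, and we do not know whether some form of the alternative survives there.
\end{remark}

\section{Measurable Filters}

We now drop all regularity assumptions. The quantity to be controlled is
\[
Q1(z)=\frac1N\sum_{w^N=z}\overline{b(w)}\,m(w),
\]
which is the matrix entry $A_{0,0}(z)$ of \cite[Section 6]{DJ06}. For unimodular $u$, the same entry for the filter $m\,u/(u\circ r)$ is $Qu/u$. The next theorem says that, after a change of phase which disappears along the random walk, this entry must approach $1$ summably.

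\begin{theorem}\label{criterion}
Let $m\in L^\infty(\T)$ be any filter. The cascades of $m$ converge if and only if there is a measurable function $u$ with $|u|=1$ such that
\begin{itemize}
\item[\textup{(a)}] $\displaystyle\int|1-u|^2\,|m^{(n)}|^2\,d\mu\to0$, and
\item[\textup{(b)}] $\displaystyle\sum_{n\ge0}|Qu-u|(z_n)<\infty$ almost surely with respect to $\PP_m$.
\end{itemize}
In that case one may take for $u$ the phase of $\lim_kQ^k1$. If $\bar bm\ge0$, the cascades converge if and only if $\sum_n(1-Q1(z_n))<\infty$, $\PP_m$-almost surely.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Put $Y_n=X_nu(z_n)$. By (a), $\|X_n-Y_n\|\to0$, so it is enough to show that $(Y_n)$ is a Cauchy sequence. Let $\delta_k=|Qu-u|(z_k)$. By (\ref{condexp}),
\[
\big|\E[Y_{k+1}-Y_k\mid\F_k]\big|=|X_k|\,\delta_k .
\]
Fix $\varepsilon>0$ and $n<l$, and define the stopping times
\[
\sigma=\inf\{k\ge n\mid\delta_n+\dots+\delta_k>\varepsilon\},\qquad\rho=\min(\sigma,l).
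\]
On every path, $\sum_{k\ge n}\chi_{\{\sigma>k\}}\delta_k\le\varepsilon$. Also $Y_\rho-Y_n=\sum_{k=n}^{l-1}\chi_{\{\sigma>k\}}(Y_{k+1}-Y_k)$. Since $\chi_{\{\sigma>k\}}\delta_k$ is $\F_k$-measurable, and $\PP_m=|X_k|^2\PP$ on $\F_k$,
\begin{align*}
\big|\E[\bar Y_n(Y_\rho-Y_n)]\big|&\le\frac12\sum_{k=n}^{l-1}\E\big[(|X_n|^2+|X_k|^2)\chi_{\{\sigma>k\}}\delta_k\big]\\
&\le\frac\varepsilon2\,\E|X_n|^2+\frac12\,\E_m\sum_{k=n}^{l-1}\chi_{\{\sigma>k\}}\delta_k\le\varepsilon .
\end{align*}
The sequence $|Y_k|^2=|X_k|^2$ is a martingale, so $\|Y_\rho\|=\|Y_n\|=1$. Hence $\|Y_\rho-Y_n\|^2\le2\varepsilon$. On the other hand,
\[
\|Y_l-Y_\rho\|^2\le2\,\E\big[(|X_l|^2+|X_\rho|^2)\chi_{\{\sigma<l\}}\big]=4\,\PP_m(\sigma<l)\le4\,\PP_m\Big(\sum_{k\ge n}\delta_k>\varepsilon\Big).
\]
By (b), the last quantity tends to $0$ as $n\to\infty$. So $(Y_n)$ is a Cauchy sequence.

\emph{Necessity.} Suppose $X_n\to X$ in $L^2(\PP)$. By (\ref{condexp}), $Q^k1$ converges in $L^2(\mu)$ to a function $h$. It satisfies $|h|\le1$, $Qh=h$, and $\E[X\mid\F_n]=X_nh(z_n)$. Consequently
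\begin{equation}\label{htoone}
\E_m|1-h(z_n)|^2=\|X_n-\E[X\mid\F_n]\|^2\le\|X_n-X\|^2\longrightarrow0 .
\end{equation}
Write $h=gu$, with $g=|h|$ and $|u|=1$, taking $u=1$ where $h=0$. Since $|1-u|\le2|1-h|$, condition (a) follows.

For (b), put $S_2=R_m(g^2)-g^2$ and $S_4=R_m(g^4)-g^4$. By (\ref{schwarz}), $S_2\ge0$, and then $S_4\ge0$ by Jensen's inequality. We claim that
\begin{equation}\label{claim}
g^4\,|Qu-u|\le S_2+3S_4\qquad\text{a.e.}
\end{equation}
Fix $z$, and give the functions on $r^{-1}(z)$ the inner product $\langle f_1\mid f_2\rangle=L(\bar f_1f_2)(z)$. Set
\[
g_0=g(z),\qquad m'=\frac{mu}{u(z)},\qquad v=m'(g-g_0),\qquad D=\|v\|^2 .
\]
Both $b$ and $m'$ are unit vectors. The number $\delta=|Qu-u|(z)$ equals $|1-\langle b\mid m'\rangle|$, so $\|b-m'\|^2\le2\delta$. The equation $Qh=h$ reads $\langle b\mid m'g\rangle=g_0$. Therefore
\[
g_0\big(1-\langle b\mid m'\rangle\big)=\langle b\mid v\rangle=\langle m'\mid v\rangle+\langle b-m'\mid v\rangle .
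\]
Expanding $D$ gives $2g_0\langle m'\mid v\rangle=S_2(z)-D$. Hence
\[
2g_0^2\delta\le S_2(z)+D+2g_0\sqrt{2\delta D}\le S_2(z)+3D+g_0^2\delta ,
\]
that is, $g_0^2\delta\le S_2(z)+3D$. Moreover $g_0|g-g_0|\le|g^2-g_0^2|$, so
\[
g_0^2D\le R_m\big((g^2-g_0^2)^2\big)(z)=S_4(z)-2g_0^2S_2(z)\le S_4(z).
\]
Since $g_0\le1$, this proves (\ref{claim}).

The series $\sum_n\E_m[(S_2+3S_4)(z_n)]$ telescopes, and its sum is at most $4$. So $\sum_n(g^4|Qu-u|)(z_n)$ is finite $\PP_m$-almost surely. Under $\PP_m$, the sequence $g^2(z_n)$ is a bounded submartingale. It converges almost surely, and by (\ref{htoone}) the limit is $1$. This gives (b).

If $\bar bm\ge0$, then $0\le Q1\le1$ and $h\ge0$. So $u=1$, and the last statement follows.
\end{proof}

We end by showing that the values of a filter on a set of full $\nu$-measure do not decide convergence.

\begin{example}\label{correction}
Let $N=3$ and $\mathcal S=\{0,2\}$, and put
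\[
\ell(z)=\sup\{n\ge0\mid W^{(n)}(z)\ge1\},\qquad m_a=b\,\exp\big(i(1+\ell)^{-a}\big)\quad(a=1,2),
\]
with $m_a=b$ where $\ell=\infty$. These filters have modulus $|b|$, so their limit measure is $\nu$. By the ergodic theorem and $\gamma>0$, we have $\ell=\infty$ $\nu$-a.e. Thus $m_1=m_2=b$ on a Borel set of full $\nu$-measure.

By Corollary \ref{key}(b), both $\PP(\ell(z_n)<n)$ and $\mu(\ell\ge n)$ decay exponentially. The density of $z_n$ is at most $2^n$. So the Borel--Cantelli lemma gives a constant $c$ such that, almost surely,
\[
n\le\ell(z_n)\le cn\qquad\text{for all large }n .
\]
Now $X_n=\exp\big(i\sum_{k=1}^n(1+\ell(z_k))^{-a}\big)$. For $a=2$ the series converges almost surely, so the cascades converge. For $a=1$, the argument of $X_{2n}/X_n$ eventually lies in $[1/(2c+1),1]$, so the cascades do not converge.

Both filters satisfy the additional hypothesis of \cite[Theorem 6.2]{DJ06}. That hypothesis concerns a unitary matrix function $A$ with $A_{0,0}=Q1$ and its products $A^{(k)}(z)=A(z)A(z^3)\cdots A(z^{3^k})$. It requires, for each fixed $k$, that
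\[
\int|m^{(n)}|^2A^{(k)}_{0,0}\,d\mu\longrightarrow\int A^{(k)}_{0,0}\,d\nu .
\]
Here $Q1=R(m_a/b)$ equals $1$ $\nu$-a.e., and $Q1(z_n)\to1$ in probability. If the corner entry of a unitary matrix is close to $1$, then its first row and column are close to $(1,0,0)$. So the right side equals $1$, and the left side tends to $1$.

Thus $m_1$ meets the hypotheses and the supporting-set condition of that theorem, and its cascades diverge. The argument for sufficiency given there shows that $\|M^n\varphi-M^{n+k}\varphi\|\to0$ for each fixed $k$. Conditions (a) and (b) of Theorem \ref{criterion} supply the uniformity in $k$ which is needed for convergence.
\end{example}

\begin{thebibliography}{EFHN15}

\bibitem[CR90]{CR90} J.-P. Conze and A. Raugi, Fonctions harmoniques pour un op\'erateur de transition et applications, \emph{Bull. Soc. Math. France} 118 (1990), 273--310.

\bibitem[Dau92]{Dau92} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

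\bibitem[DGH00]{DGH} V. Dobri\'c, R. Gundy and P. Hitczenko, Characterizations of orthonormal scale functions: a probabilistic approach, \emph{J. Geom. Anal.} 10 (2000), 417--434.

\bibitem[Dut06]{Dut06} D. E. Dutkay, Low-pass filters and representations of the Baumslag Solitar group, \emph{Trans. Amer. Math. Soc.} 358 (2006), 5271--5291.

\bibitem[DJ06]{DJ06} D. E. Dutkay and P. E. T. Jorgensen, Wavelets on fractals, \emph{Rev. Mat. Iberoam.} 22 (2006), 131--180; arXiv:math/0305443.

\bibitem[DJS11]{DJS} D. E. Dutkay, P. E. T. Jorgensen and S. Silvestrov, Decomposition of wavelet representations and Martin boundaries, arXiv:1105.3442.

\bibitem[DLS09]{DLS} D. E. Dutkay, D. R. Larson and S. Silvestrov, Irreducible wavelet representations and ergodic automorphisms on solenoids, arXiv:0910.0870.

\bibitem[DS10]{DS} D. E. Dutkay and S. Silvestrov, Reducibility of the wavelet representation associated to the Cantor set, arXiv:1008.4349.

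\bibitem[EFHN15]{EFHN} T. Eisner, B. Farkas, M. Haase and R. Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Springer, 2015.

\bibitem[Gor69]{Gor} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem[ITM50]{ITM} C. T. Ionescu Tulcea and G. Marinescu, Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues, \emph{Ann. of Math.} 52 (1950), 140--147.

\bibitem[KLS77]{KLS} Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev, On the question of absolute continuity and singularity of probability measures, \emph{Math. USSR-Sb.} 33 (1977), 203--221.

\bibitem[Kea72]{Kea72} M. Keane, Strongly mixing $g$-measures, \emph{Invent. Math.} 16 (1972), 309--324.

\bibitem[Pey75]{Pey} J. Peyri\`ere, \'Etude de quelques propri\'et\'es des produits de Riesz, \emph{Ann. Inst. Fourier} 25 (1975), 127--169.

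\bibitem[PUZ89]{PUZ} F. Przytycki, M. Urba\'nski and A. Zdunik, Harmonic, Gibbs and Hausdorff measures on repellers for holomorphic maps, I, \emph{Ann. of Math.} 130 (1989), 1--40.

\bibitem[Tho10]{Tho} D. Thomine, A spectral gap for transfer operators of piecewise expanding maps, arXiv:1006.2608.

\end{thebibliography}
\end{document}
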